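\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\err}{\mathrm{err}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{model}{Model}

\title{On the failure of zero--one laws for locally self-interacting walks:\\
one rule can trap, recur and escape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nearest-neighbour walks on $\Z$ driven by a finite linear combination of nearby edge local times. Erschler, T\'oth and Werner asked whether the qualitative long-time behaviour of such a walk can fail to be almost sure, and whether longer interaction ranges produce new behaviours. We answer both questions affirmatively. For an open set of left-right symmetric interactions of range four, trapping and escape to infinity both have positive probability. For each $\alpha_0<1/2$ we then construct a single symmetric interaction under which the walk can get stuck, can be recurrent, and can escape like $n^{\alpha+o(1)}$ for every rational $\alpha\in[0,\alpha_0]$, each with positive probability. In the opposite direction, we show that ballistic motion excludes all traps except possibly those near the starting point.
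\end{abstract}

\section{Introduction}

Results on self-interacting random walks often come in two stages. One first finds a scenario that has positive probability, and then shows, usually with much more work, that it is almost sure. Localization of the vertex-reinforced walk on five sites \cite{Tarres} is a well-known example. Zero--one laws support the belief that the second stage is always possible. They hold for recurrence of weakly vertex-reinforced walks \cite{Schapira}, and for directional transience of one-dimensional excited walks \cite{ABO} and of walks in i.i.d.\ environments in high dimension \cite{OAI}.

Erschler, T\'oth and Werner \cite{ETW} introduced a family in which the drift is a linear function of the local times on finitely many edges around the walker. It contains the true self-repelling walk, which scales like $n^{2/3}$ \cite{Toth}. Some symmetric members get stuck on finite intervals \cite{Stuck}, and Kious \cite{Kious} proved that, at noncritical parameters, they do so almost surely. Some asymmetric members move like $\sqrt n$ or $\log n$ with positive probability \cite{ETW}.

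The list of open problems in \cite{ETW} asks whether, for some choice of finite-range parameters, ``the qualitative asymptotic behaviour is actually not almost sure''. It also asks whether larger finite ranges give qualitatively new behaviours. We know of no earlier answer to the first question. The nearest phenomenon that we know concerns a different model: some vertex-reinforced walks localize on four or on five sites, each with positive probability \cite{BSS}. In that example both outcomes are localization.

This article makes three contributions.
\begin{enumerate}
\item Trapping and transience coexist on an open set of symmetric interactions of range four (Proposition~\ref{prop:four}).
\item One symmetric interaction gives positive probability to trapping, to recurrence, and to infinitely many different escape exponents (Theorem~\ref{thm:main}).
\item Ballistic motion is different: it excludes traps away from the starting point (Theorem~\ref{thm:ballistic}).
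\end{enumerate}

Our main tool is a reduction to a deterministic problem. With positive probability, the walk follows the sign of its drift whenever that drift exceeds a multiple of $\log n$. On this event we make it move from one selected edge to another, crossing each until its local time reaches a level set by earlier local times. These levels obey a piecewise linear recursion with small errors, and the first finitely many steps choose its initial condition.

Scenarios in which the walker oscillates just behind its maximum appear in \cite[Section 3]{ETW}. To program the recursion we use the encoding of stacks by real numbers due to Siegelmann and Sontag \cite{SS}. Machines have also been embedded in constrained random walks, for a different purpose, by Gamarnik \cite{Gamarnik}. Theorem~\ref{thm:ballistic} rests on restarting the walk at record times, as in Kalikow's zero--one law \cite{Kalikow}.

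Section~\ref{sec:setting} defines the walks and presents the range-four example. Section~\ref{sec:recursion} introduces the recursion. Section~\ref{sec:main} states the main results and outlines the construction, and Section~\ref{sec:conclusion} says what remains open. All proofs are in the appendices.

\section{Main setting}\label{sec:setting}

\subsection{Locally self-interacting walks}

We identify the edges of $\Z$ with their midpoints in $\Z+\frac12$. Given an initial profile $L_0$ on the edges, $L_n(e)$ is $L_0(e)$ plus the number of crossings of $e$, in either direction, up to time $n$. The standard choice is $L_0=0$. Table~\ref{tab} collects the notation.

\begin{definition}\label{def:walk}
An \emph{interaction of range $r\in\mathbb N$} is a family of reals $(a_e)$ with $a_e=0$ for $|e|>r$ and $\sum_e a_e=0$. For $\beta>0$, the associated walk starts at $X_0=0$ and satisfies
\[
\P(X_{n+1}=X_n\pm1\mid X_0,\dots,X_n)=\frac{e^{\pm\beta D_n(X_n)}}{2\cosh(\beta D_n(X_n))},
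\qquad D_n(x)=\sum_e a_eL_n(x+e).
\]
The interaction is \emph{symmetric} if $a_{-e}=-a_e$ for all $e$.
\end{definition}

The condition $\sum_e a_e=0$ means that adding a constant to all local times has no effect. In the symmetric case we put $f(d)=a_{-d}$ for $d=\frac12,\frac32,\dots$, so that
\[
D_n(x)=\sum_e \operatorname{sgn}(x-e)\,f(|x-e|)\,L_n(e).
\]
Every finitely supported $f$ defines a symmetric interaction. An edge at distance $d$ repels the walker if $f(d)>0$ and attracts it if $f(d)<0$.

\begin{definition}
The walk is \emph{stuck} if it visits finitely many sites, and it is stuck \emph{on} the set of sites that it visits infinitely often. It is \emph{recurrent} if it visits every site infinitely often, \emph{transient} if $|X_n|\to\infty$, and \emph{ballistic} if $\limsup_n|X_n|/n>0$.
\end{definition}

\subsection{Model 1: range four}

\begin{model}\label{m1}
Let $f(\frac12)=1$, $f(\frac32)=-\gamma$, $f(\frac52)=-\lambda$, $f(\frac72)=\kappa$, and $f=0$ elsewhere, where
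\[
\gamma>1,\qquad\lambda>1,\qquad\kappa>\lambda^2+\gamma\lambda .
\]
\end{model}

One may take $(\gamma,\lambda,\kappa)=(2,2,10)$. As $\beta$ varies, these interactions fill an open subset of the symmetric interactions of range four.

\begin{proposition}\label{prop:four}
In Model~\ref{m1}, for every $\beta>0$ and every bounded $L_0$, both of the following events have positive probability: the walk is stuck on three sites; and $X_n/\log n\to2/\log\lambda$.
\end{proposition}

The first event is the three-site trap of \cite{Stuck}, which involves only $f(\frac12)$ and $f(\frac32)$. In the second, the walk lingers on every other edge, each time about $\lambda$ times longer than before. The proof is in Appendix~\ref{app:four}.

\section{Model 2: the rectified recursion}\label{sec:recursion}

The escape in Model~\ref{m1} is governed by $y_k\approx\lambda y_{k-1}$, where $y_k$ is the local time on the $k$th edge where the walk lingers. Longer interactions produce recursions of higher order. Since a local time cannot be negative, they involve the positive part $x_+=\max(x,0)$.

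\begin{model}\label{m2}
Fix reals $c_1,\dots,c_m$ and $C\ge1$. A nonnegative sequence $(y_k)_{k\ge0}$ is a \emph{$C$-orbit} if, with $s_k=5+k+y_0+\dots+y_{k-1}$,
\begin{equation}\label{eq:orbit}
\Big|y_k-\Big(\sum_{j=1}^mc_jy_{k-j}\Big)_+\Big|\le C\log s_k\qquad\text{for all }k\ge2m.
\end{equation}
\end{model}

For the walk, $k$ will be proportional to position and $s_k$ comparable to time. The next result says that one recursion has many growth rates, each robust to arbitrary errors of the permitted size.

\begin{theorem}\label{thm:recursion}
Let $0<\alpha_0<1/2$. There are $m$, $c_1,\dots,c_m$ and $K\ge1$ with the following property. For each rational $\alpha\in[0,\alpha_0]$ and each $C\ge1$, there are positive odd integers $y_0,\dots,y_{2m-1}$ such that every $C$-orbit starting with them satisfies:
\begin{enumerate}
\item[(i)] for $k\ge2m$, the second largest of $y_{k-m-1},\dots,y_{k-2}$, counted with multiplicity and denoted by $\mu_k$, obeys
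\[
\mu_k\ge C\log s_k,\qquad \max(y_{k-m-1},\dots,y_{k-1})\le K\mu_k ;
\]
\item[(ii)] $\log k/\log s_k\to\alpha$.
\end{enumerate}
\end{theorem}

The recursion simulates a machine that reads $\alpha$ from its input, counts its own steps, and doubles the amplitude of the sequence at suitable moments. Property (i) will prevent the walk from moving backwards. The proof is in Appendix~\ref{app:recursion}.

\section{Main results for self-interacting walks}\label{sec:main}

\begin{theorem}\label{thm:main}
For each $\alpha_0\in(0,1/2)$ there is a symmetric interaction of finite range such that, for every $\beta>0$ and every bounded $L_0$, each of the following events has positive probability:
\begin{enumerate}
\item[(a)] the walk is stuck;
\item[(b)] the walk is recurrent and $\max_{i\le n}|X_i|$ is of order $\sqrt{\log n}$;
\item[(c)] $X_n\to+\infty$ and $\log X_n/\log n\to\alpha$, for any prescribed rational $\alpha\in[0,\alpha_0]$.
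\end{enumerate}
\end{theorem}

The interaction in (c) does not depend on $\alpha$. Thus trapping, recurrence and transience all violate the zero--one law for the same walk, and its growth exponent takes infinitely many values. The full proof is in Appendix~\ref{app:main}.

\medskip\noindent{\bf Main steps of the proof.}
\begin{enumerate}
\item By Appendix~\ref{appendix:framework}, it suffices to find, for each behaviour, a finite initial path that forces it whenever the walk follows all large drifts.
\item For (c), coefficients at long distances make the local times on a sparse periodic set of edges an orbit of Model~\ref{m2}.
\item For (b), coefficients at short distances make the walk sweep back and forth. The recent local times nearly cancel in the choice of direction, so this choice depends on the much smaller trace of the previous sweep. The walk turns just after that trace ends.
\item For (a), three coefficients at an intermediate distance make two pairs of edges send the walker to each other forever.
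\item The three mechanisms use different distances and residue classes, which keeps each from disturbing the others.
\end{enumerate}

All the motions above are slower than linear. The following result shows that there is an obstruction at linear speed.

\begin{theorem}\label{thm:ballistic}
Consider any interaction of range $r$, symmetric or not, and suppose that the walk is ballistic with positive probability.
\begin{enumerate}
\item[(a)] If $L_0=\mathbf 1_{\{e<0\}}$, then almost surely the walk is not stuck.
\item[(b)] If $L_0=0$, then almost surely it is not stuck on a set disjoint from $(-r,r)$.
\end{enumerate}
\end{theorem}

The profile in (a) is the one left by a walker arriving straight from $-\infty$. The proof is in Appendix~\ref{app:ballistic}.

\begin{remark}\label{rem:parity}
The exception in (b) comes from parity. When $L_0=0$, the difference $L_n(x+\frac12)-L_n(x-\frac12)$ is odd if and only if $x$ equals exactly one of $0$ and $X_n$. A rule that sees the differences between the four nearest local times can therefore tell whether $|X_n|\le1$. Let it use the drift $L_n(X_n+\frac12)-L_n(X_n-\frac12)$ in that case, and step right with probability $2/3$ otherwise. This nonlinear rule is stuck on $\{0,1\}$ with positive probability and ballistic with positive probability.
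\end{remark}

\section{Conclusion, extensions and future work}\label{sec:conclusion}

For finite-range self-interaction, a behaviour that has positive probability need not be almost sure. This happens on an open set of parameters, and a single walk can have infinitely many qualitatively different futures. An almost sure theorem in this family must therefore use specific properties of its coefficients.

One case of coexistence is not decided here. For linear interactions with $L_0=0$, we do not know whether ballistic motion can coexist with a trap that meets $(-r,r)$. Theorem~\ref{thm:ballistic} excludes every other trap, and Remark~\ref{rem:parity} shows that the case does occur for nonlinear rules. We also leave open whether exponents above $1/2$ can be added to Theorem~\ref{thm:main}. Our estimates allow every error to have the worst sign, and going further seems to require their actual distribution.

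\begin{table}[ht]
\centering
\begin{tabular}{l|l}
\hline
Symbol & Meaning\\\hline
$L_n(e)$, $D_n(x)$ & Local time of an edge; drift at a site.\\
$f(d)$, $\|f\|$ & Repulsion at distance $d$; the sum $2\sum_d|f(d)|$.\\
$\theta_n$ & Threshold above which an obedient path follows the drift.\\
$A$, $B$ & Left and right barriers of an edge.\\
$m$, $c_j$ & Order and coefficients of the recursion.\\
$P$, $Q$, $R$ & Length scales for recurrence, escape and trapping.\\\hline
\end{tabular}
\caption{Main notation.}\label{tab}
\end{table}

\appendix

\section{Mathematical framework}\label{appendix:framework}

In Appendices~\ref{appendix:framework}--\ref{app:main}, the interaction is symmetric with $f(\frac12)=1$, and $L_n$ and $D_n$ are computed as if $L_0=0$. A bounded initial profile changes the true drift by at most $b=\|f\|\sup_e|L_0(e)|$, where $\|f\|=2\sum_d|f(d)|$. We put
\[
\theta_n=b+\beta^{-1}\log(n+2).
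\]

\subsection{Obedient paths}

A \emph{prefix} is a finite nearest-neighbour path from $0$, of some length $n_0$. An infinite continuation is \emph{obedient} if, at every $n\ge n_0$ with $|D_n(X_n)|\ge\theta_n$, its step has the sign of $D_n(X_n)$. Its other steps are arbitrary.

\begin{lemma}\label{lem:obey}
For every prefix, with positive probability the walk follows the prefix and is then obedient.
\end{lemma}

\begin{proof}
The prefix has positive probability. Given the past, the probability of disobeying at time $n$ is at most $e^{-2\beta(\theta_n-b)}=(n+2)^{-2}$. These bounds sum to at most $\pi^2/6-1<1$.
\end{proof}

It therefore suffices to give, for each behaviour, a prefix all of whose obedient continuations have that behaviour. The proofs of Proposition~\ref{prop:four} and Theorem~\ref{thm:main} use no further probability.

\subsection{Filling an edge}

For the edge $e$ between $x$ and $x+1$, write
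\[
D_n(x)=A-L_n(e),\qquad D_n(x+1)=L_n(e)-B .
\]
We call $A$ and $B$ the \emph{left and right barriers} of $e$. They depend only on the other edges, so they stay fixed while the walk moves along $e$.

\begin{lemma}\label{lem:fill}
There is $c_*=c_*(\beta,b)$ with the following property. Suppose that an obedient path is at an endpoint of $e$ at time $n\ge n_0$. Put
\[
h=\max\{L_n(e),\min(A,B)\},\qquad\theta=c_*\log(n+h+5).
\]
If $\max(A,B)\ge h+3\theta$, the path moves along $e$ until it leaves on the side of the lower barrier. At that time the local time of $e$ is within $2\theta$ of $h$.
\end{lemma}

\begin{proof}
Take $c_*$ so large that always $\theta\ge2$ and $\theta\ge\theta_j$ for $j\le n+h+\theta+3$. By symmetry assume $B<A$, and let $L$ be the current local time of $e$. While $L\le h+\theta+2\le A-\theta$, the path crosses $e$ whenever it is at $x$. At $x+1$ it crosses $e$ if $L\le B-\theta$, and leaves if $L\ge B+\theta$. It is at $x+1$ every second step, so it leaves with $L\le h+\theta+2$. At that time $L>B-\theta$ and $L\ge L_n(e)$.
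\end{proof}

In each scenario below, certain edges are designated as \emph{valleys}. If no other edge has been crossed more than $j$ times, the other edges together change any drift or barrier by at most $j\|f\|$.

\section{Proof of Proposition~\ref{prop:four}}\label{app:four}

{\bf Trapping.} The prefix repeats the loop $0,1,2,1,0$ a large number of times. While the path stays in $\{0,1,2\}$, write $l_1=L_n(\frac12)$ and $l_2=L_n(\frac32)$, so that $l_1+l_2=n$. Then
\[
D_n(0)=\gamma l_2-l_1,\qquad D_n(1)=l_1-l_2,\qquad D_n(2)=l_2-\gamma l_1 .
\]
Obedience at site $1$ keeps $|l_1-l_2|\le\theta_n+2$. Hence $D_n(0)$ and $-D_n(2)$ are at least
\[
\tfrac12(\gamma-1)n-\tfrac12(\gamma+1)(\theta_n+2).
\]
This exceeds $\theta_n$ for all $n\ge n_0$ if the prefix is long enough. So the path never leaves $\{0,1,2\}$, and both local times tend to infinity.

\medskip\noindent{\bf Escape.} The valleys are the edges $2k+\frac12$, $k\ge0$. The prefix goes from $0$ to $4$, crossing $\frac12$ and $\frac52$ respectively $y_0$ and $y_1$ times, and the other two edges once. Here $y_0,y_1$ are large and odd, with $|y_1-\lambda y_0|\le1$.

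Suppose the path reaches valley $k\ge2$ having left local times $y_0,\dots,y_{k-1}$ on the earlier valleys and $1$ between them. Suppose also that $y_j=\lambda y_{j-1}+O(\log y_{j-1})$ for $1\le j<k$. Then $n=O(y_{k-1})$, and the barriers of valley $k$ are
\[
A=\kappa y_{k-2}-\gamma y_{k-1}+O(1),\qquad B=\lambda y_{k-1}+O(1).
\]
Thus $A-B=(\kappa-\gamma\lambda-\lambda^2)y_{k-2}+O(\log y_{k-2})$. For $y_0$ large, Lemma~\ref{lem:fill} shows that the path leaves to the right with $y_k=\lambda y_{k-1}+O(\log y_{k-1})$. It is then at valley $k+1$, and the induction continues. While it is at valley $k$, we have $X_n\sim2k$ and $\log n\sim k\log\lambda$. \qed

\section{Proof of Theorem~\ref{thm:recursion}}\label{app:recursion}

\subsection{A stack machine}

We use a machine with finitely many states and finitely many stacks over the alphabet $\{1,3\}$. The \emph{type} of a configuration consists of its state and, for each stack, the top symbol or the fact that it is empty. In one step, depending only on the type, the machine changes state, pushes or pops at most one symbol on each stack, and outputs a multiplier $\chi\in\{1,2\}$.

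Given $U\ge3$, let $U_t$ be $U$ times the product of the first $t$ multipliers. Let $\ell_t$ be the greatest stack height after $t$ steps. Fix an integer $\nu$ with $1+2/\nu<1/\alpha_0-1$.

For rational $\alpha\in(0,\alpha_0]$, write $\delta=1/\alpha-1=p/q$, and give the machine $p$ and $q$ in unary. It works in phases $j=1,2,\dots$. In phase $j$ it holds $\nu$ binary counters of $j$ digits, each in a pair of stacks, and runs them as an odometer through all $2^{\nu j}$ joint values. An increment takes $O(j)$ steps, by moving digits to the partner stack and back. The machine then resets the counters and lengthens each by one digit. Using further stacks, it counts phases modulo $q$, and after every $q$th phase it outputs $2$ exactly $\nu p$ times. All other outputs are $1$.

Phase $j$ takes between $2^{\nu j}$ and $O(j2^{\nu j})$ steps. During it, $\ell_t=j+O(1)$ and $U_t$ is of order $U2^{\nu\delta j}$. Since $\nu\delta>\nu+2$, summing over phases gives
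\begin{equation}\label{eq:S}
S(U):=\sum_{t\ge0}4^{\ell_t}\frac{\xi_t}{U_t}\longrightarrow0\quad(U\to\infty),
\qquad\text{where }\xi_t=\log((t+2)U_t).
\end{equation}
Also $\log U_t/\log t\to\delta$, so
\begin{equation}\label{eq:rate}
\frac{\log t}{\log(U_0+\dots+U_t)}\longrightarrow\alpha .
\end{equation}
For $\alpha=0$, start with empty stacks in an extra state that outputs $2$ forever. Then \eqref{eq:S} and \eqref{eq:rate} still hold. Only the initial configuration depends on $\alpha$.

\subsection{A piecewise linear map}

Following \cite{SS}, encode a stack $w_1w_2\cdots$, with $w_1$ on top, by $\sum_iw_i4^{-i}$. The code lies in $\{0\}$, $[\frac14,\frac12]$ or $[\frac34,1]$ according to the top symbol. Pushing $a$ acts on it by $\zeta\mapsto(\zeta+a)/4$, and popping $a$ by $\zeta\mapsto4\zeta-a$.

Number the states $0,1,2,\dots$, and encode a configuration by the vector $x$ of its state and stack codes. The codes of type $\tau$ lie in a box, and distinct boxes are at sup-distance at least $1/4$. On this box, a step is an affine map $F_\tau$, whose state coordinate is constant. Let $\chi_\tau$ be the multiplier. For $z=(u,ux)$, the map
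\[
\Lambda_\tau z=\chi_\tau\,(u,uF_\tau(x))
\]
is linear in $z$.

Enlarge the box of type $\tau$ by $1/10$ in each coordinate, obtaining $\prod_i[l_i,l_i']$, and put
\[
g_\tau(z)=\sum_i\big[(l_iu-ux_i)_++(ux_i-l_i'u)_+\big].
\]
For $u>0$, this vanishes when $x$ is in the enlarged box of $\tau$, and is at least $u/20$ when $x$ is in another enlarged box. Define, with positive parts taken coordinatewise,
\[
\Phi(z)=\sum_\tau\big(\Lambda_\tau z-\Gamma g_\tau(z)\mathbf 1\big)_+ .
\]
For a large constant $\Gamma$, we have $\Phi(z)=(\Lambda_\tau z)_+$ whenever $u>0$ and $x$ is in the enlarged box of $\tau$.

We compute $\Phi$ with registers $\rho_1,\dots,\rho_N$, listed in this order: three \emph{guards}, which copy $u$; the positive parts in the $g_\tau$; the positive parts in $\Phi$; and the coordinates of $z$. A \emph{round} updates them in that order, by rules
\begin{equation}\label{eq:round}
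\rho_i\leftarrow\Big(\sum_{i'\ne i}w_{ii'}\rho_{i'}\Big)_+ .
\end{equation}
It replaces $z$ by $\Phi(z)$ and uses nothing from earlier rounds except $z$. By homogeneity, there is $K_0\ge2$ such that all registers are at most $(K_0-1)u/2$ when $u>0$ and $x$ is in an enlarged box. We take $K_0$ large enough that this bound also covers the input $z$.

\subsection{From registers to one sequence}

Let $m=4^{N+1}$. An index $k\equiv4^i\pmod m$, with $1\le i\le N$, is a \emph{slot of register $i$}. All other indices are \emph{idle}. A sum of at most three of the numbers $4^i$ is less than $m$, and its base-four expansion determines its summands. In particular, the residues $4^i-4^{i'}$ with $i\ne i'$ are nonzero and distinct. Call them \emph{special}.

Put $W=\max|w_{ii'}|$ and $c_m=0$. For $1\le j<m$, put
\[
c_j=\begin{cases}w_{ii'}&\text{if }j\equiv4^i-4^{i'}\pmod m,\\-16mWK_0&\text{if $j$ is not special.}\end{cases}
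\]
At a slot of register $i$, the sum $\sum_jc_jy_{k-j}$ is the sum in \eqref{eq:round}, evaluated at the latest register values, plus contributions from idle indices.

\begin{lemma}\label{lem:guard}
If $k$ is idle, then $k-4^a$ is not special for at least one of the guards $a=1,2,3$.
\end{lemma}

\begin{proof}
Suppose $k-4^a\equiv4^i-4^j$ and $k-4^{a'}\equiv4^{i'}-4^{j'}$ are special, with $a\ne a'$. Then the multisets $\{a,i,j'\}$ and $\{a',i',j\}$ coincide. As $k$ is idle, $j'\ne a'$, and so $i=a'$. But $i$ is determined by $k$ and $a$, so this cannot hold for both other guards $a'$.
\end{proof}

\subsection{Control of the errors}

Cut the indices into blocks of length $m$, numbered $t=-1,0,1,\dots$. Let $x_t$ be the code of the machine after $t$ steps. Take $U$ large and odd, and set $U_{-1}=U$. In each of the blocks $-1$ and $0$, put $U$ in the guards, $(U,Ux_0)$ in the coordinates of $z$, and $0$ elsewhere. Round these entries to positive odd integers, changing each by at most $1$. This defines $y_0,\dots,y_{2m-1}$.

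Consider any $C$-orbit with this start. Write $z^t=(u_t,u_t\tilde x_t)$ for the value of $z$ in block $t$. We show by induction on $t\ge0$ that
\begin{enumerate}
\item[(H1)] $U_t/2\le u_t\le2U_t$ and $\|\tilde x_t-x_t\|_\infty\le1/10$;
\item[(H2)] in block $t$, the guards are at least $U_t/8$, all entries are at most $K_0U_t$, and each idle entry $y_k$ is at most $C\log s_k$.
\end{enumerate}
Both hold for $t=0$, and (H2) also holds for $t=-1$. Below, implicit constants may depend on $C$ but not on $t$ or $U$. By \eqref{eq:S}, $\xi_t/U_t$ is uniformly small when $U$ is large.

Assume (H1) and (H2) up to block $t$, and go through block $t+1$ index by index. We have $s_k=O((t+2)U_t)$, so the error in \eqref{eq:orbit} and the preceding idle entries are $O(\xi_t)$. Each register is therefore within $O(\xi_t)$ of its value in an exact round started from $z^t$. This gives the bounds on registers in (H2).

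At an idle index, Lemma~\ref{lem:guard} provides a guard of size at least $U_t/8$ with coefficient $-16mWK_0$. All positive terms together contribute at most $mW\cdot2K_0U_t$. Hence $\sum_jc_jy_{k-j}\le0$ and $y_k\le C\log s_k$. This proves (H2).

If $\tau$ is the type after $t$ steps, we have obtained $z^{t+1}=(\Lambda_\tau z^t)_++O(\xi_t)$. Consequently
\[
\frac{u_{t+1}}{U_{t+1}}=\frac{u_t}{U_t}+O\Big(\frac{\xi_t}{U_t}\Big),\qquad
\tilde x_{t+1}=\big(F_\tau(\tilde x_t)\big)_++O\Big(\frac{\xi_t}{U_t}\Big).
\]
Taking positive parts does not increase the distance to $x_{t+1}=F_\tau(x_t)\ge0$. The error in the state coordinate is not inherited. For a stack coordinate, a push divides the error by $4$ and raises the height by one, and a pop does the reverse. So the error multiplied by $4^{\text{height}}$ grows by at most $O(4^{\ell_t}\xi_t/U_t)$ in this step.

Summing over steps, and including the initial rounding, gives
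\[
|u_{t+1}/U_{t+1}-1|+\|\tilde x_{t+1}-x_{t+1}\|_\infty=O(S(U)).
\]
For $U$ large this proves (H1), and completes the induction.

Now let $k$ be in block $t+1$. The entries $y_{k-m-1},\dots,y_{k-1}$ lie in blocks $t-1,t,t+1$, and the first $m$ of them include three guards. By (H2), $\mu_k\ge U_t/16$ and all these entries are at most $2K_0U_t$. This gives (i) with $K=32K_0$, for $U$ large. Finally, $k$ is of order $t$ and $s_k$ is of order $U_0+\dots+U_t$, so (ii) follows from \eqref{eq:rate}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{The interaction}

Take $m,c_j,K$ from Theorem~\ref{thm:recursion}, and put
\[
P=2m+8,\qquad M=K\Big(10^5+\sum_j|c_j|\Big)+1,\qquad M_*=\max(M,1020100).
\]
Choose an integer $R\equiv2\pmod P$ with $9^{R/P-2}\ge M_*$, and let $Q=R+P$. Call a distance $d$ \emph{aligned} if $d\equiv\pm\frac12\pmod P$. Define $f$ as follows, with all unlisted values equal to zero.
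\begin{enumerate}
\item[(F1)] At aligned distances,
\begin{gather*}
f(\tfrac12)=1,\qquad f(P-\tfrac12)=10.02,\qquad f(P+\tfrac12)=-10,\\
f(2P-\tfrac12)=-0.201,\qquad f(3P-\tfrac12)=0.01 .
\end{gather*}
\item[(F2)] At unaligned $d\le R+\frac92$, $f(d)=100$, except that
\[
f(R-\tfrac12)=1020100,\qquad f(R+\tfrac32)=10100,\qquad f(R+\tfrac92)=-10^5 .
\]
\item[(F3)] At unaligned $d\in(Q,(m+1)Q)$, $f(d)=M$, except that $f(jQ+\frac12)=-c_j$ for $1\le j\le m$.
\end{enumerate}
The exceptional distances in (F2) and (F3) are unaligned, because their residues lie between $\frac32$ and $2m+\frac{13}2$. We have $|f|\le M_*$ everywhere, and $|f(d)|\le100$ for $d<R-\frac12$.

\subsection{Escape}

Valley $k$ is the edge $kQ+\frac12$, for $k\ge0$. Apply Theorem~\ref{thm:recursion} with the desired $\alpha$ and a constant $C$ fixed below. The prefix moves to the right, crosses valley $k$ exactly $y_k$ times for $k<2m$, and crosses the other edges once. It ends just after leaving valley $2m-1$.

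Suppose the path has just left valley $k-1$ to the right. Assume that the local times $y_0,\dots,y_{k-1}$ of the valleys satisfy \eqref{eq:orbit} so far, and that all other visited edges were crossed once. This finite sequence extends to a $C$-orbit, so property (i) holds at $k$.

Consider a site at distance $d\in\{\frac32,\dots,Q-\frac12\}$ to the right of valley $k-1$. The last such site is the left endpoint of valley $k$. Valley $k-1$ contributes at least $-10^5y_{k-1}$ to its drift. Valley $k-1-j$ is at distance $jQ+d\equiv2j+d\pmod P$, and since $P>2m$ is even, this is aligned for at most one $j\in\{1,\dots,m\}$. For the other $j$ in this range the coefficient is $M$. Earlier valleys are out of range. So the drift is at least
\begin{equation}\label{eq:push}
M\mu_k-10^5K\mu_k-\|f\|=\Big(K\sum_j|c_j|+1\Big)\mu_k-\|f\| .
\end{equation}
In particular this bounds the left barrier $A$ of valley $k$ from below. By (F3), its right barrier satisfies
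\[
\Big|B-\sum_jc_jy_{k-j}\Big|\le\|f\|,\qquad\text{so that}\qquad B\le K\mu_k\sum_j|c_j|+\|f\| .
\]

Until the path reaches valley $k$ we have $n\le Qs_k$. Hence both $\theta_n$ and the number $\theta$ of Lemma~\ref{lem:fill} are at most $C_1\log s_k$, where $C_1$ depends only on $f,\beta,b$. Fix $C=2\|f\|+3C_1$.

Since $\mu_k\ge C\log s_k$, the bound \eqref{eq:push} makes the path run straight to valley $k$, and gives $A\ge B_++3\theta$. By Lemma~\ref{lem:fill}, it leaves that valley to the right, with a local time $y_k$ satisfying \eqref{eq:orbit}. So the induction continues and $(y_k)$ is a $C$-orbit.

Between leaving valleys $k-1$ and $k$, we have $X_n=kQ+O(Q)$ and $s_k-5\le n+O(1)\le Qs_{k+1}+O(1)$. Property (ii) now gives (c).

\subsection{Recurrence}

Valley $k$ is now the edge $kP+\frac12$, for $k\in\Z$. An endpoint of a valley is at an aligned distance from every valley. Any other site is at an unaligned distance from every valley. Put
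\[
\Psi(x_1,x_2,x_3)=\frac{20(x_1-10x_2)-(x_2-10x_3)}{1000}.
\]
Let $p=(p_1,p_2,p_3)$ and $q=(q_1,q_2,q_3)$ be the local times of the three valleys to the left and to the right of a given valley, nearest first. By (F1), apart from the contribution of edges that are not valleys,
\begin{equation}\label{eq:AB}
A=10(p_1+q_1)+\Psi(p),\qquad B=10(p_1+q_1)+\Psi(q).
\end{equation}
We also note that
\begin{equation}\label{eq:Psi}
|\Psi(x)|\le x_1/20\qquad\text{if }0\le81x_3\le9x_2\le x_1 .
\end{equation}

Fix a large odd $N_0$. The path is in a \emph{position of order $w\ge1$} if, after a translation or reflection that preserves the set of valleys:
\begin{itemize}
\item exactly the valleys $0,\dots,w$ have been crossed, and their local times satisfy $9\le u_k/u_{k+1}\le11$ for $k<w$, and $u_w\ge9^{w-1}N_0$;
\item every other edge has been crossed at most $2w$ times;
\item the path has just left valley $0$ to the right.
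\end{itemize}
The prefix crosses $\frac12$ exactly $N_0$ times, goes straight to $P$, crosses $P+\frac12$ exactly $10N_0$ times, and steps left. This is a position of order $1$.

We show that a position of order $w$ leads to one of order $w+1$. The path will sweep to the right, raising valley $k$ to a new local time $v_k$, and will turn at valley $w+1$. Set $u_k=0$ for $k>w$, $v_0=u_0$, $v_k=0$ for $k<0$, and $\varepsilon_k=v_k-10v_{k-1}$. We prove by induction along the sweep that $9\le v_k/v_{k-1}\le11$ for $1\le k\le w+1$, and that
\begin{equation}\label{eq:eps}
9u_{k+1}\le\varepsilon_k\le11u_{k+1}\quad(0\le k<w),\qquad\varepsilon_w=\err .
\end{equation}
Here $\err$ denotes any quantity that is $O(\log u_w)$, uniformly in $w$ and $N_0$. It is an arbitrarily small fraction of $u_w$ when $N_0$ is large.

During the sweep, $w=O(\log u_w)$ and the local times are $O(11^{2w}u_w)$. So the thresholds, the errors in Lemma~\ref{lem:fill}, and the contributions of edges that are not valleys are all $\err$. For $k=0$, \eqref{eq:eps} holds because $\varepsilon_0=u_0$.

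\medskip\noindent{\bf Step 1: reaching valley $k$.} Suppose the path has just left valley $k-1$ to the right, where $1\le k\le w+1$. We have $v_{k-1}\ge u_{k-1}$, and valleys $k-1\pm j$ have local times at most $9^{-j}v_{k-1}$.

Take a site between valleys $k-1$ and $k$ that is an endpoint of neither. Valley $k-1$ contributes $100v_{k-1}$ to its drift. The other valleys at distance less than $R-\frac12$ contribute at most $2\cdot100\,v_{k-1}/8$ in absolute value. The remaining ones have $j\ge R/P-2$, and contribute at most
\[
2M_*\cdot\tfrac98\cdot9^{2-R/P}v_{k-1}\le3v_{k-1}.
\]
The drift is thus at least $72v_{k-1}+\err$, and the path runs straight to valley $k$.

\medskip\noindent{\bf Step 2: the case $k\le w$.} In \eqref{eq:AB} we have $1000\Psi(p)=20\varepsilon_{k-1}-\varepsilon_{k-2}$. By \eqref{eq:eps}, $\varepsilon_{k-1}\ge9u_k$ and $\varepsilon_{k-2}\le121u_k$, where $\varepsilon_{-1}=0$. By \eqref{eq:Psi}, $1000|\Psi(q)|\le50u_{k+1}\le6u_k$. Hence
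\[
1000(A-B)\ge(180-121-6)u_k+\err\ge50u_k .
\]
Also $B\ge10v_{k-1}+\err>u_k$. By Lemma~\ref{lem:fill}, the path leaves to the right, with
\[
\varepsilon_k=10u_{k+1}+\Psi(q)+\err .
\]
This gives \eqref{eq:eps} at $k$. Since $u_{k+1}\le v_{k-1}/81$, it also gives $9\le v_k/v_{k-1}\le11$.

\medskip\noindent{\bf Step 3: the case $k=w+1$.} Now $q=0$, and
\[
1000(A-B)=20\varepsilon_w-\varepsilon_{w-1}+\err\le-8u_w .
\]
By Lemma~\ref{lem:fill}, the path leaves to the \emph{left}, with $v_{w+1}=10v_w+\Psi(p)+\err$. By \eqref{eq:Psi}, this lies in $[9v_w,11v_w]$. Each edge that is not a valley has been crossed at most twice more, and $v_0\ge9^wu_w\ge9^wN_0$. After reflection, this is a position of order $w+1$.

\medskip
The sweeps alternate in direction. Each covers all the valleys visited before and adds one new valley. Hence every site is visited infinitely often. The $w$th sweep multiplies the largest local time by a factor between $9^{w+1}$ and $11^{w+1}$. During that sweep, therefore, $\log n$ is of order $w^2$ and $\max_{i\le n}|X_i|$ is of order $w$. This proves (b).

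\subsection{Trapping}

There are four valleys. The left pair consists of the outer edge $\frac12$ and the inner edge $\frac52$, with local times $v'$ and $u'$. The right pair consists of the inner edge $R+\frac52$ and the outer edge $R+\frac92$, with local times $u$ and $v$. The reflection $x\mapsto R+5-x$ exchanges the pairs. While the path stays in $[0,R+5]$, (F3) plays no role.

The path is in a \emph{position of size $y$} if it has just stepped from $3$ to $4$, and
\[
u',v'\in[0.99y,1.01y],\qquad u,v\le y/9000,
\]
or if the reflected conditions hold. The prefix goes from $0$ to $4$, crossing both left valleys $y_0$ times and the other two edges once, with $y_0$ large and odd.

We show that a position of size $y$ leads to a reflected position of size
\[
Z=10100u'+100v'\in[0.99,1.01]\cdot10200y .
\]
Each such passage crosses every other edge at most twice and multiplies the size by at least $10^4$. So the thresholds, the errors in Lemma~\ref{lem:fill}, and the contributions of edges that are not valleys are $O(\log y)$. We denote such terms by $\err$.

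Consider a site in $\{4,\dots,R+1\}$, at distance $d$ from the left inner valley. At most one of $d$ and $d+2$ is aligned. So the left pair contributes at least $(99-10.1)y$ to the drift. The right pair subtracts at most $200y/9000$, unless $d=\frac52$. For $d=\frac52$ it subtracts at most $1020200y/9000<114y$, but the left pair then contributes $100(u'+v')\ge198y$. The path therefore runs straight to $R+2$.

Up to $\err$, the drifts at the four endpoints of the right valleys are
\begin{align*}
D(R+2)&=101Z-u-100v,&D(R+3)&=100(u'+v')+u-100v,\\
D(R+4)&=Z+100u-v,&D(R+5)&=100u'-10^5v'+100u+v .
\end{align*}
The first two are at least $100y$, so the path goes on to the outer valley. Its left barrier is $Z+100u+\err$, and its right barrier exceeds $9Z$. By Lemma~\ref{lem:fill}, the path leaves to the left, with
\[
v_{\rm new}=Z+100u+\err .
\]
It is now at the inner valley. The left barrier there is $101Z-100v_{\rm new}+\err=Z-10^4u+\err$. The right barrier is $100v_{\rm new}-100(u'+v')+\err\ge99Z$. So the path again leaves to the left, with
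\[
u_{\rm new}=Z-10^4u+\err .
\]
Since $10^4u\le1.2y$, both new local times lie in $[0.99Z,1.01Z]$. Moreover $u',v'\le1.01y\le Z/9000$. This is a reflected position of size $Z$. By induction the path never leaves $[0,R+5]$, which proves (a). \qed

\section{Proof of Theorem~\ref{thm:ballistic}}\label{app:ballistic}

Suppose that the excluded event has positive probability. Then there are a finite path $\pi$ and a finite interval $J$ such that, given that the walk starts with $\pi$, it stays in $J$ from then on with probability $p>0$. In case (a) we may take $\pi$ of length zero. In case (b) we may take $J\subset[r,\infty)$ or $J\subset(-\infty,-r]$. Choose an integer $\rho$ so that $\pi$ and $J$ lie in $(-\rho+r,\rho-r)$.

Call a time $\sigma\ge1$ \emph{$H$-good} if $X_\sigma$ is a new maximum or minimum, and all edges within distance $r$ of it have local time at most $H$. At a good maximum, let the walk take $\rho$ steps to the right. At a good minimum, let it take $2\rho$ steps to the left and then $\rho$ to the right. In both cases it arrives at a site $z$ such that the profile on $(z-\rho,z+\rho)$ is a constant plus $\mathbf 1_{\{e<z\}}$. Let it then follow $z+\pi$. The drifts met along the way are bounded in terms of $H$, $\rho$, $\pi$ and the interaction. So all these steps have conditional probability at least some $c(H)>0$.

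On the edges within distance $r$ of $z+J$, the profile is now a translate of the one obtained from $L_0$ by following $\pi$, up to an additive constant. In case (a) this is immediate. In case (b) it holds because all those edges lie on the same side of $z$. Additive constants do not affect the drift, so at every $H$-good time $\sigma$,
\[
\P(\text{the walk is stuck}\mid X_0,\dots,X_\sigma)\ge c(H)\,p .
\]
By L\'evy's zero--one law, the walk is almost surely stuck on the event that there are infinitely many $H$-good times. A stuck walk has finitely many records, so this event is null for every $H$.

On the other hand, suppose that $|X_n|\ge\eta n$ infinitely often, for some $\eta>0$. For such an $n$, divide the edges between $0$ and $X_n$ into $\lfloor|X_n|/r\rfloor$ consecutive blocks of $r$ edges. For large $n$, at least half of these blocks have been crossed at most $4r/\eta$ times in total. The first visit to the far end of each such block is $H$-good for any $H\ge4r/\eta+1$. A ballistic path therefore has infinitely many $H$-good times for some integer $H$. Hence the walk is ballistic with probability zero, a contradiction. \qed

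\end{document}
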